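# A short proof that Ising interfaces conditioned to cross an annulus converge to multiradial SLE₃

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Wu and Yang proved that $2N$ critical Ising interfaces, conditioned to reach a shrinking hole, converge in total variation to $2N$-sided radial SLE₃. They also found the probability of the conditioning event up to constants. We give a short proof that needs no arm separation, no coupling of conditioned lattice measures, no multi-time martingale and no Green's function estimate. It yields exact asymptotics for the probability and uniform convergence of the Radon–Nikodym derivative. Their Green's function theorem for multiple SLE is a by-product.

## 1. Results

Fix $N\ge1$ and let $n=2N$. Let $\mathcal X$ be the convex set $\{\theta^1<\dots<\theta^n<\theta^1+\pi\}$, taken modulo the shift by $(\pi,\dots,\pi)$. A point $\theta\in\mathcal X$ encodes marked points $x_j=e^{2i\theta^j}$ on the boundary of the unit disc $\mathbb D$. For $\kappa\in(0,4]$ put
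$$a=\frac2\kappa,\qquad b=\frac{3a-1}2,\qquad A=\frac{16N^2-(4-\kappa)^2}{8\kappa},\qquad F(\theta)=\prod_{j<k}\sin(\theta^k-\theta^j).$$

Disjoint simple curves $\eta_1,\dots,\eta_n$ growing from the marked points are in the *common parametrization* if the normalized conformal maps $g_t$ from their complement onto $\mathbb D$ satisfy
$$\partial_tg_t=2a\,g_t\sum_j\frac{e^{2i\theta^j_t}+g_t}{e^{2i\theta^j_t}-g_t}.$$
Then $g_t'(0)=e^{2ant}$. The curves and the driving function up to time $t$ determine each other, and they generate a σ-field $\mathcal F_t$. The *$2N$-sided radial* SLE$_\kappa$ of Healey and Lawler [HL] is the law $Q^\theta$ under which the driving function is circular Dyson Brownian motion:
$$d\theta_t=dB_t+2a\nabla\log F(\theta_t)\,dt,\qquad\theta_0=\theta.\tag{1}$$

A *hole* is a closed smooth Jordan domain $K\subset\mathbb D$ with $0$ in its interior. Consider the critical Ising model in $\mathbb D\setminus K$. The boundary conditions are free on $\partial K$, and on $\partial\mathbb D$ they switch between $+$ and $-$ at the marked points. Let $P^{\theta,K}$ be the scaling limit of its $n$ interfaces, and let $P^\theta$ be the limit when there is no hole. Let $E$ be the event that all $n$ interfaces reach the hole.

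**Theorem 1.** *Let $\kappa=3$, so that $A=(16N^2-1)/24$. Let $K=e^{-p}\overline{\mathbb D}$, $Z=\operatorname{Pf}[1/\sin(\theta^k-\theta^j)]_{j,k}$ and $G=F^a/Z$. The following hold uniformly in $\theta\in\mathcal X$.*

*(a) There is $C_N\in(0,\infty)$ such that $P^{\theta,K}[E]=(C_N+o(1))\,G(\theta)\,e^{-Ap}$ as $p\to\infty$.*

*(b) On $\mathcal F_t$, the law $P^{\theta,K}[\,\cdot\mid E]$ has a density with respect to $Q^\theta$ that tends to $1$ in $L^\infty$ as $p-8Nt/3\to\infty$.*

This contains the main theorem of Feng, Wu and Yang [FWY, Theorem 1.1]. Its part (i) says that $P^{\theta,K}[E]\asymp e^{-Ap}$ for fixed $\theta$. Its parts (ii) and (iii) say that the curves and their driving function converge in total variation on $\mathcal F_t$, for fixed $\theta$ and $t$.

We also recover their second theorem [FWY, Theorem 1.2].

**Theorem 2.** *Let $\kappa\in(0,4]$. Let $P^\theta_\alpha$ be chordal $N$-SLE$_\kappa$ in $\mathbb D$ with link pattern $\alpha$, let $Z=Z_\alpha$ be its pure partition function in $\mathbb D$, and let $G=F^a/Z$. There are $C(\kappa,N,\alpha)>0$ and $c(\kappa,N)>0$ such that, as $r\to0$,*
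$$P^\theta_\alpha[\text{all $N$ chords meet }r\mathbb D]=C\,G(\theta)\,r^A\,(1+O(r^c)).$$

**Previous work.** Cardy [Ca] predicted the link with Dyson Brownian motion, and Wu [Wu] obtained the Ising exponent $A$. Theorem 2 is due to Lawler and Rezaei [LR] for $N=1$, to Zhan [Z2] for $N=2$, and to [FWY] in general.

The only earlier proof of the convergence theorem that I know is the one in [FWY]. It has four stages:

1. A local martingale with $2N$ time parameters and Schwarzian terms relates chordal to radial multiple SLE. The later half-plane analogue [HWY] uses the same method.
2. Transition density asymptotics and a quasi-invariant measure give Theorem 2.
3. The Ising law in the disc is decomposed into the laws $P^\theta_\alpha$.
4. The result is carried to the annulus using arm separation and an Ising version of the Garban–Pete–Schramm coupling [GPS] of measures conditioned on arm events.

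**What is new.** We replace the first stage by growing the curves in turns, and we remove the other three from the proof of Theorem 1. As far as I know, the limit in (a) and the uniform convergence in (b) are also new.

The idea is to grow the interfaces until the hole, seen in the uniformized domain, has a small fixed radius $R$. Until then the hole changes their law only by a factor $1+O(R^c)$, and the law without a hole is an explicit reweighting of $Q^\theta$. Everything that happens later enters through one conditional probability, which we never estimate. We need only that it is positive and continuous. Since $Q^\theta$ forgets its past, it averages to a constant.

**Notation.** We write $P[X]$ for an expectation. The positive constants $c,C$ may change from line to line. They, and the constants in $O(\cdot)$, depend only on $\kappa$, $N$ and, in Section 7, $\alpha$.

## 2. Background

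Besides textbook tools, we use the following known facts. None of them concerns rare events.

**(B1) The scaling limit.** In a simply connected domain, or a doubly connected one with free inner boundary, the $n$ Ising interfaces converge in law, in the uniform metric on curves. This holds along every lattice approximation that converges in the close-Carathéodory sense (Carathéodory convergence, with no marked point hidden in a deep fjord). The limit is conformally invariant.

The limit curves are simple and touch the outer boundary only at their endpoints. Each curve either ends on the hole, or avoids it and is the reversal of another curve. Otherwise the curves are disjoint.

This is the construction of the measure that Theorem 1 is about. It is assembled in [FWY, §§3.1–3.2] by the method of [Ka], and it is all that we take from [FWY]. Conformal invariance is built into it, because the curves are sampled one after another, each as the conformal image of a Loewner chain. The chains are those of [CHI, Corollary 1.5], [I1, Theorem 3.1] and [I2, Theorem 1.1].

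**(B2) The law of one curve.** Under $P^\theta$ or $P^\theta_\alpha$, with the corresponding $Z$, grow only $\eta_j$, parametrized so that $g_t'(0)=e^{2at}$. Until the curve ends, the angles of the images of its tip and of the other marked points form a diffusion with generator
$$L_j=\tfrac12\partial_j^2+(\partial_j\log Z)\,\partial_j+a\sum_{k\ne j}\cot(\theta^k-\theta^j)\,\partial_k.$$
The function $Z$ is smooth, satisfies $0<Z\le CF^{-2b}$, and solves the null-vector equations
$$\Big[\tfrac12\partial_j^2+\sum_{k\ne j}\big(a\cot(\theta^k-\theta^j)\,\partial_k-ab\csc^2(\theta^k-\theta^j)\big)\Big]Z=b(1-a)Z.\tag{2}$$

See [I2, Theorem 1.1] and [KP, Proposition 4.6] for the Ising model, and [PW, Theorem 1.1 and Proposition 4.10] for $N$-SLE. These sources use the half-plane; the above is the usual change to radial coordinates [SW]. To check (2), rotate so that $\theta^j=0$ and write $Z=\mathcal Z(y)\prod_k|\sec\theta^k|^{2b}$ with $y_k=\tan\theta^k$. The operator becomes the half-plane null-vector operator plus $a\sum y_k\partial_{y_k}+b+(n-1)ab$, and $\mathcal Z$ is homogeneous of degree $-nb$.

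**(B3) Crossing estimates.**

- Under the critical FK-Ising measure with wired boundary, an annulus with radii $\rho_1<\rho_2$ has an open crossing with probability at most $C(\rho_1/\rho_2)^c$ [DHN].
- Take a topological rectangle with free boundary conditions on its two ends and $-$ on its two sides. A path of $+$ spins joins the ends with probability bounded below in terms of their extremal distance [CDH, Corollary 1.7].

**(B4) Dyson Brownian motion.** The solution of (1) never leaves $\mathcal X$, and the probability measure $\nu\propto F^{4a}d\theta$ is invariant [HL, §5].

**(B5) Loewner theory for several slits** [HL, §3], [Z2, §3.1]. Parametrize each $\eta_j$ by its own capacity $s_j$, where capacity means $\log g'(0)$. Call $\mathbf s=(s_1,\dots,s_n)$ *admissible* if the arcs $\eta_j[0,s_j]$ are disjoint and avoid $0$ and the hole. On the admissible set, the images of the tips depend continuously on $\mathbf s$, and the joint capacity $\aleph(\mathbf s)$ is $C^1$. Moreover $0<\partial_j\aleph\le1$, and $\partial_j\aleph$ is locally Lipschitz in $s_k$ for $k\ne j$.

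The common parametrization is the solution of
$$\dot s_j=2a/\partial_j\aleph(\mathbf s),\qquad\mathbf s(0)=0,\tag{3}$$
and we call its lifetime $T$. The solution is unique. Indeed, write $2at=\int_0^{s_j(t)}\partial_j\aleph\,ds_j$ for two solutions and compare the integrands at equal values of $s_j$. Starting from a time at which they agree, this bounds their maximal distance over the next $h$ units of time by $O(h)$ times itself.

### Two consequences of (B1)

Let $\mathcal S$ be the compact metric space of univalent functions on $\mathbb D$ with $f(0)=0$ and $f'(0)=1$. For $f\in\mathcal S$ and $r<1/4$, Koebe's theorems show that $f^{-1}(r\overline{\mathbb D})$ is a hole contained in $4r\overline{\mathbb D}$. Define
$$\Psi_r(\theta,f)=P^{\theta,\,f^{-1}(r\overline{\mathbb D})}[E].$$

**Lemma 3.** *(a) $\Psi_r$ is continuous and strictly positive on $\mathcal X\times\mathcal S$.*

*(b) Under $P^{\theta,K}$, stop $\eta_j$ at a fixed capacity, and suppose it has neither ended nor touched $K$. Let $g$ be the normalized map and $\theta'$ the new angles. Given this arc, the images under $g$ of the unexplored curves have law $P^{\theta',g(K)}$. The same holds without a hole.*

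*Proof.* (a) The event $E$ depends only on which boundary component each curve ends on. So its lattice probabilities converge.

Let $(\theta_k,f_k)\to(\theta,f)$. Approximate the $k$-th marked domain to within $1/k$ by a lattice domain, so finely that the probability of $E$ is within $1/k$ of $\Psi_r(\theta_k,f_k)$. These lattice domains approximate the limiting domain. Hence $\Psi_r(\theta_k,f_k)\to\Psi_r(\theta,f)$.

For positivity, join the $n$ boundary arcs to the hole by disjoint topological rectangles. Condition on all spins outside one rectangle. By (B3) and monotonicity in the boundary conditions, it is crossed by the sign of its arc with probability bounded below uniformly in the mesh. So all $n$ crossings occur together with probability bounded below. They separate the marked points from one another, which forces $E$.

(b) Couple the lattice interfaces so that they converge almost surely. Capacity is continuous and strictly increasing along the limit curve, so the stopped arcs and the unexplored parts converge too. The slit domains converge in the close-Carathéodory sense: the continuation of the interface shows that the tip is not in a deep fjord. By the lattice Markov property and (B1), the conditional laws of the unexplored parts converge almost surely to the scaling limit in the slit domain. Bounded convergence and conformal invariance finish the proof. ∎

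## 3. Growing the curves in turns

Cut time into intervals of length $\varepsilon$ and assign them cyclically to the $n$ curves. Let $w_j^\varepsilon(t)$ equal $n$ during the turns of $\eta_j$, and $0$ otherwise. In each turn grow only the assigned curve, according to
$$\dot s_j^\varepsilon=2a\,w_j^\varepsilon(t)/\partial_j\aleph(\mathbf s^\varepsilon).$$
The joint capacity at time $t$ is again $2ant$. Write $g_t^\varepsilon$, $\theta_t^\varepsilon$ and $T^\varepsilon$ for the maps, the angles and the lifetime. In both schemes, from the lifetime onwards, set the angles equal to the point $\dagger$ of the one-point compactification of $\mathcal X$.

Alternating growth is an old idea; see [Du], [Sc, §3.10.2] and the informal discussion in [HS, Remark 3.4]. It is easy to use here because both schemes explore the same curves, so the convergence is pathwise.

**Lemma 4.** *Fix $t_0$, and suppose that the hole, if there is one, lies in $\frac14e^{-2ant_0}\mathbb D$. Then $\theta^\varepsilon_\cdot\to\theta_\cdot$ in $C([0,t_0],\mathcal X\cup\{\dagger\})$ as $\varepsilon\to0$, and $(g_t^\varepsilon)^{-1}\to g_t^{-1}$ locally uniformly for $t<T$. Moreover $E\subset\{T>t_0\}$.*

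*Proof.* On compact sets of admissible points the functions $\mathbf s^\varepsilon$ are uniformly Lipschitz. Since $w_j^\varepsilon\to1$ weakly, every subsequential limit solves (3). Hence $\mathbf s^\varepsilon\to\mathbf s$ locally uniformly on $[0,T)$, and the maps and angles converge there.

By Koebe's $1/4$ theorem, arcs explored by time $t_0$ avoid $\frac14e^{-2ant_0}\mathbb D$. So $T\le t_0$ can happen only if two tips meet and complete a chord outside this disc. In that case $E$ fails.

Shortly before such a time $T$, the unexplored part $\gamma$ of that chord has small diameter. The same is then true in the $\varepsilon$-scheme for small $\varepsilon$, and $\gamma$ only shrinks afterwards. Now $\gamma$ is a crosscut joining two tips, and the Beurling estimate gives
$$\operatorname{diam}g(\gamma)\le C\,(g'(0)\operatorname{diam}\gamma)^{1/2}.$$
So in both schemes the angles stay close to $\dagger$ from then until $t_0$. The same estimate gives continuity of the paths at $T$ and at $T^\varepsilon$. ∎

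For $f\in\mathcal S$ define
$$f_t=e^{2ant}\,f\circ g_t^{-1}\in\mathcal S,$$
and define $f^\varepsilon_t$ in the same way. The map $g_t$ sends the hole $f^{-1}(r\overline{\mathbb D})$ to $f_t^{-1}(R\overline{\mathbb D})$, where $R=re^{2ant}$.

**Lemma 5.** *(a) For every $\mathcal F_t$-measurable $H\ge0$,*
$$P^\theta[H;\,T>t]=e^{-2anAt}\,G(\theta)\,Q^\theta[H/G(\theta_t)].\tag{4}$$

*(b) If $K=f^{-1}(r\overline{\mathbb D})$ and $R=re^{2ant}<1/16$, then*
$$P^{\theta,K}[E\mid\mathcal F_t]=\Psi_R(\theta_t,f_t)\,\mathbf 1_{T>t}.$$

For $N$-SLE, (4) is the identity that [FWY] derive from their multi-time martingale. The Calogero–Sutherland computation below goes back to [Ca].

*Proof.* (a) Let $\varphi\in C_c^\infty(\mathcal X)$, extended by $0$ at $\dagger$. Apply Lemma 3(b) and (B2) in each turn. This shows that
$$\varphi(\theta_t^\varepsilon)-\int_0^t\sum_jw_j^\varepsilon(u)\,L_j\varphi(\theta_u^\varepsilon)\,du$$
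is a martingale, bounded uniformly in $\varepsilon$ on bounded time intervals. Test its increments against bounded continuous functions of the past and let $\varepsilon\to0$, using Lemma 4. We find that $\theta_t$ solves the martingale problem for
$$\sum_jL_j=\tfrac12\Delta+\nabla\log(ZF^a)\cdot\nabla.$$
The coefficients are smooth. So $\theta_t$ is the diffusion with this generator, and $T$ is its exit time from $\mathcal X$.

By Girsanov's theorem, a diffusion with generator $\frac12\Delta+\nabla\log\psi\cdot\nabla$ has, on $\{T>t\}$, the density
$$\frac{\psi(\theta_t)}{\psi(\theta_0)}\exp\Big(-\int_0^t\frac{\Delta\psi}{2\psi}(\theta_u)\,du\Big)\tag{5}$$
with respect to Brownian motion. We compare $\psi=ZF^a$, which gives $P^\theta$, with $\psi=F^{2a}$, which gives $Q^\theta$.

Let $V=\sum_j\sum_{k\ne j}\csc^2(\theta^k-\theta^j)$ and $m=n(n^2-1)/3$. Then
$$\Delta\log F=-V,\qquad|\nabla\log F|^2=V-m.$$
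The second identity uses $\cot x\cot y+\cot y\cot z+\cot z\cot x=1$ for $x+y+z=0$. Summing (2) over $j$ gives
$$\tfrac12\Delta Z+a\nabla\log F\cdot\nabla Z=\big(abV+nb(1-a)\big)Z.$$
Therefore
$$\frac{\Delta(ZF^a)}{2ZF^a}=a(2a-1)V+nb(1-a)-\tfrac12a^2m,\qquad\frac{\Delta F^{2a}}{2F^{2a}}=a(2a-1)V-2a^2m.$$
The difference is the constant $nb(1-a)+\frac32a^2m=2anA$. Dividing the two densities (5) gives (4).

(b) Let $H$ be a bounded continuous function of the path up to time $t$ that vanishes when $\theta_t=\dagger$. Applying Lemma 3(b) in each turn gives
$$P^{\theta,K}[H(\theta^\varepsilon_\cdot);\,E]=P^{\theta,K}\big[H(\theta^\varepsilon_\cdot)\,\Psi_R(\theta_t^\varepsilon,f_t^\varepsilon)\big].$$
Let $\varepsilon\to0$, using Lemmas 3(a) and 4. This proves the claim on $\{T>t\}$. On $\{T\le t\}$ the event $E$ fails. ∎

## 4. Multiradial SLE forgets its past

Let $Q_t$ be the semigroup of (1). Let $q=4a/(4a-1)>1$, and let $\|\cdot\|_q$ be the norm of $L^q(\nu)$. By (B2) we have $1/G\le CF^{1-4a}$, so $\|1/G\|_q<\infty$.

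**Lemma 6.** *For $t\ge1$ and $h\in L^q(\nu)$, we have $\sup_\theta|Q_th(\theta)-\nu(h)|\le Ce^{-ct}\|h\|_q$.*

This also follows from [HL, Proposition 5.5]. We give a direct proof by the method of Arnaudon, Thalmaier and Wang [ATW].

*Proof.* Any two points of $\mathcal X$ have representatives $x,y$ at distance at most $D=2\pi\sqrt n$. Run solutions $X,Y$ of (1) from $x,y$ with the same Brownian motion, but give $Y$ the extra drift $D(X-Y)/|X-Y|$ until they meet. By Girsanov's theorem, $Y$ has law $Q^y$ on $[0,1]$ after weighting by a density $M$, each moment of which is bounded in terms of $D$. In particular $Y$ stays in $\mathcal X$.

Since $\log F$ is concave, $|X-Y|$ decreases at rate at least $D$. Hence $X_1=Y_1$, and for $h\ge0$ Hölder's inequality gives
$$Q_1h(y)=\mathbb E[Mh(X_1)]\le C\,\big(Q_1(h^q)(x)\big)^{1/q}.\tag{6}$$
Integrating the $q$-th power against $\nu(dx)$ gives $\sup Q_1h\le C\|h\|_q$.

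Applied to indicators, (6) shows that $Q_1(y,U)\ge\frac12$ implies $Q_1(x,U)\ge(2C)^{-q}$. So the total variation distance between $Q_1(x,\cdot)$ and $Q_1(y,\cdot)$ is at most $1-c$. Each further unit of time therefore contracts the oscillation of $Q_th$ by the factor $1-c$, while $\nu(Q_th)=\nu(h)$. ∎

**Lemma 7.** *Let $\Psi:\mathcal X\times\mathcal S\to(0,1]$ be continuous. As $t\to\infty$, the function*
$$v_t(\theta,f)=Q^\theta\big[\Psi(\theta_t,f_t)/G(\theta_t)\big]$$
*converges uniformly on $\mathcal X\times\mathcal S$ to a constant in $(0,\infty)$.*

*Proof.* We first remove the dependence on $f$. Write $\mathrm{id}_t=e^{2ant}g_t^{-1}\in\mathcal S$, so that $f_t=e^{2ant}f(e^{-2ant}\,\mathrm{id}_t)$. Near $0$ we have $f(z)=z+O(|z|^2)$ uniformly over $\mathcal S$. Hence the distance in $\mathcal S$ between $f_t$ and $\mathrm{id}_t$ is at most a deterministic $\delta_t\to0$ that does not depend on $f$.

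Let $\omega_t(\vartheta)\le1$ be the modulus of continuity of $\Psi(\vartheta,\cdot)$ at scale $\delta_t$. It tends to $0$ for each $\vartheta$, because $\mathcal S$ is compact. Lemma 6 and dominated convergence give
$$e_t:=\sup_{\theta,f}|v_t(\theta,f)-v_t(\theta,\mathrm{id})|\le C\|\omega_t/G\|_q\longrightarrow0.$$

The pair $(\theta_t,f_t)$ is a Markov process under $Q^\theta$. So for $t,t'\ge1$, Lemma 6 gives, uniformly in $(\theta,f)$,
$$v_{t+t'}(\theta,f)=Q^\theta[v_{t'}(\theta_t,f_t)]=\nu\big(v_{t'}(\cdot,\mathrm{id})\big)+O(e_{t'}+e^{-ct}).$$
Letting $t\to\infty$ and then $t'\to\infty$ shows that $v_t$ converges uniformly to a finite constant. By Lemma 6 this constant is at least $\nu\big(\min_f\Psi(\cdot,f)/G\big)>0$. ∎

## 5. A small hole is almost invisible

The next lemma is a form of the familiar ratio mixing property (compare [DHN, Proposition 5.11]). It concerns unconditioned measures only.

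**Lemma 8.** *Let $K\subset4r\overline{\mathbb D}$ be a hole, and let $R=re^{2ant}$ be small enough. On $\mathcal F_t$, the law $P^{\theta,K}$ has density $1+O(R^c)$ with respect to $P^\theta$.*

*Proof.* Take lattice approximations that agree outside $5r\mathbb D$. Let $W(\tau,\xi)$ be the Ising partition function of the lattice annulus with radii $\rho_1=5r$ and $\rho_2=\frac15e^{-2ant}$, with spins $\tau$ on its inner boundary and $\xi$ on its outer boundary.

The ratio $W(\tau,\xi)/W(+,\xi)$ is the expectation of a decreasing function of the spins under the boundary condition $(+,\xi)$. By the FKG inequality it decreases in $\xi$. The same holds with the two boundaries exchanged. So the cross-ratio
$$\chi(\tau,\xi)=\frac{W(\tau,\xi)\,W(+,+)}{W(+,\xi)\,W(\tau,+)}$$
decreases in both arguments. By spin-flip symmetry,
$$1=\chi(+,+)\le\chi(\tau,\xi)\le\chi(-,-)=\Big(\frac{W(+,+)}{W(+,-)}\Big)^2.$$
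By the FK expansion, $W(+,-)/W(+,+)$ is the wired FK probability that the annulus has no open crossing. Hence (B3) gives $\chi=1+O(R^c)$.

In either model, a configuration $\sigma$ of the spins on and outside the outer boundary of this annulus has probability proportional to
$$W_{\rm out}(\sigma)\sum_\tau W_{\rm in}(\tau)\,W(\tau,\xi).$$
Here $\xi$ is part of $\sigma$, and only the weights $W_{\rm in}\ge0$ depend on whether there is a hole. Since $\chi=1+O(R^c)$, both laws are within a factor $1+O(R^c)$ of the law proportional to $W_{\rm out}(\sigma)W(+,\xi)$.

The same comparison therefore holds for the interfaces stopped on reaching radius $\rho$, for any $\rho\in(\rho_2,\frac14e^{-2ant})$. For Lebesgue-almost every $\rho$, this stopping is almost surely continuous under both limit laws, so the comparison passes to the limit. By Koebe's $1/4$ theorem, the stopped curves determine $(\theta_u)_{u\le t}$. ∎

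## 6. Proof of Theorem 1

Put
$$u_r(\theta,f)=\frac{\Psi_r(\theta,f)}{r^AG(\theta)}.$$
Let $K=f^{-1}(r\overline{\mathbb D})$, and let $R=re^{2ant}$ be small. Apply Lemma 5(b), then Lemma 8, then Lemma 5(a). For every $U\in\mathcal F_t$ this gives
$$P^{\theta,K}[U\cap E]=(1+O(R^c))\;r^AG(\theta)\;Q^\theta\big[u_R(\theta_t,f_t);\,U\big].\tag{7}$$

**(a)** Taking $U$ to be the whole space gives
$$u_r(\theta,f)=(1+O(R^c))\,Q^\theta[u_R(\theta_t,f_t)].$$
Fix $R$ and let $r\to0$, so that $t\to\infty$. By Lemmas 3(a) and 7, the expectation converges uniformly to a constant $\ell_R\in(0,\infty)$. Hence
$$(1-CR^c)\,\ell_R\le\liminf_{r\to0}\,\inf u_r\le\limsup_{r\to0}\,\sup u_r\le(1+CR^c)\,\ell_R.$$
The two middle terms do not depend on $R$. One small value of $R$ shows that they are positive and finite, and letting $R\to0$ shows that they are equal. Thus
$$u_r\to C_N\in(0,\infty)\quad\text{uniformly on }\mathcal X\times\mathcal S.\tag{8}$$
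Part (a) is the case $f=\mathrm{id}$, $r=e^{-p}$.

**(b)** Take $f=\mathrm{id}$ and $r=e^{-p}$, so that $R=e^{-(p-8Nt/3)}\to0$. Divide (7) by $P^{\theta,K}[E]=r^AG(\theta)\,u_r(\theta,\mathrm{id})$. The density of the conditioned law with respect to $Q^\theta$ on $\mathcal F_t$ is
$$(1+O(R^c))\,\frac{u_R(\theta_t,f_t)}{u_r(\theta,\mathrm{id})}.$$
By (8) it tends to $1$ uniformly. ∎

## 7. Proof of Theorem 2

This section is not needed for Theorem 1. The use of Koebe distortion follows [LR, Z2, FWY].

The law $P^\theta_\alpha$ is the unique law on disjoint chords with pattern $\alpha$ under which each chord, given the others, is a chordal SLE$_\kappa$ [BPW, Theorem 1.2]. We explore each chord from both ends.

Condition on all chords but one. By the Markov property and reversibility [Z1] of chordal SLE, the unexplored part of that chord at time $t<T^\varepsilon$ is a chordal SLE in the remaining domain. This persists as $\varepsilon\to0$ on $\{T>t\}$, because the uniformizing maps of these marked domains converge. By uniqueness, in both schemes the unexplored chords form an $N$-SLE in the slit domain.

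This Markov property replaces Lemma 3(b) in the proof of Lemma 5(a). So (4) holds for $P^\theta_\alpha$.

Now let
$$u_r(\theta)=\frac{P^\theta_\alpha[\text{all chords meet }r\mathbb D]}{r^AG(\theta)}.$$
This function lies in $L^q(\nu)$. It is also positive. Indeed $P^\theta_\alpha[T>t]>0$ by (4). On this event $s_j(t)\ge2at$ by (3), so by the Schwarz lemma every chord comes within $e^{-2at}$ of $0$.

For $4r\le\rho\le\frac12$, define $t_\pm$ by $re^{2ant_\pm}=\rho/(1\pm\rho)^2$. Koebe's growth theorem gives
$$g_{t_-}^{-1}(\rho\mathbb D)\subset r\mathbb D\subset g_{t_+}^{-1}(\rho\mathbb D),$$
each inclusion holding when the map in it is defined. As in Lemma 4, all chords can meet $r\mathbb D$ only if $T>t_+$. The Markov property and (4) now give
$$(1-\rho)^{2A}\,Q_{t_-}u_\rho\le u_r\le(1+\rho)^{2A}\,Q_{t_+}u_\rho.\tag{9}$$

Take $\rho=\frac12$ in (9). By Lemma 6, the functions $u_r$ are uniformly bounded above and away from $0$ for small $r$.

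Next take $\rho$ small and $r\le\rho^2$. Then (9) and Lemma 6 give $u_r=\nu(u_\rho)+O(\rho^c)$ uniformly on $\mathcal X$, with $c$ depending only on $\kappa$ and $N$. So $u_r$ converges uniformly to a positive constant. Choosing $\rho=\sqrt r$ shows that the error is $O(r^{c/2})$. ∎
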